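\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Rep}{\textnormal{(R)}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Random Switching near a Common Zero:\\ Persistence beyond the First Linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
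Finitely many smooth vector fields on $\RR^d$ vanish at the origin and preserve a compact set, and a process $X$ switches between them at random, position dependent, rates. Bena\"im and Strickler proved that $X$ is persistent, and exponentially ergodic under a bracket condition, when the \emph{smallest} growth rate $\Lambda^-$ of the linearized system is positive. We replace this assumption by a condition on the Taylor expansions of the vector fields which is \emph{necessary and sufficient} for their exponential estimates. At order one it reads $\Lambda^->0$.

There are two consequences for analytic vector fields on a subanalytic state space. First, under the same bracket condition, the exponential ergodicity estimate holds if and only if the \emph{top} Lyapunov exponent is positive, whatever the sign of $\Lambda^-$. Second, with no bracket condition, and provided no growth rate equals zero, either the process is persistent or it tends to the origin with positive probability from some nonzero points. Both consequences fail for $C^\infty$ vector fields. The results extend to larger, possibly singular, extinction sets, and are illustrated on a Lorenz system and an epidemic model.
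\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathrm F=\{F^i\}_{i\in E}$ be a finite family of $C^\infty$ vector fields on $\RR^d$, with local flows $\Psi^i$, and let $M\subset\RR^d$ be a compact set which is positively invariant under each of them. For $x\in M$ let $(a_{ij}(x))_{i,j\in E}$ be an irreducible matrix of jump rates, depending continuously on $x$. We study the Markov process $Z_t=(X_t,I_t)$ on $M\times E$ in which
\[
\frac{dX_t}{dt}=F^{I_t}(X_t)
\]
and $I$ jumps from $i$ to $j$ at rate $a_{ij}(X_t)$. This is a piecewise deterministic Markov process in the sense of Davis \cite{Dav}. Ergodic theorems for it, under H\"ormander type conditions, are due to Bakhtin and Hurth \cite{BH}, to Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ}, and to Bena\"im, Hurth and Strickler \cite{BHS}.

Suppose that all the $F^i$ vanish at the origin. Bena\"im and Strickler \cite{BS} attach to the linearized system two extremal growth rates $\Lambda^-\le\Lambda^+$. They show that the origin attracts the process if $\Lambda^+<0$, and that the process is stochastically persistent if $\Lambda^->0$. In the second case a bracket condition gives exponential convergence to a unique invariant probability on $(M\setminus\{0\})\times E$. Earlier results of this kind for diffusions are due to Baxendale \cite{Bax}.

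This leaves open the range $\Lambda^-\le 0\le\Lambda^+$. The closest later work that we know of is by Strickler \cite{Str}. He obtains persistence with growth rates of both signs when the \emph{nonlinear} vector fields preserve a linear subspace, all the rates along it are negative, and all the rates transverse to it are positive. Nguyen and Strickler \cite{NS} treat a vanishing growth rate in models with some monotonicity. The underlying theory of average Lyapunov functions \cite{Ben} has been developed further, see \cite{FS1,FS2,BHT}. Applied in polar coordinates at a common zero, its persistence criterion is again $\Lambda^->0$. The analogous assumption for random diffeomorphisms is called uniform expansion, see e.g.\ \cite{CD}.

When $\Lambda^-<0<\Lambda^+$ the Jacobian matrices cannot decide persistence. They have a common contracting subspace, and the nonlinear terms may or may not push the process away from it. Our aim is to determine exactly when they do. We work under the following conditions.
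\begin{description}
\item[C1] $0\in M$ and $F^i(0)=0$ for all $i\in E$.
\item[C2] A closed set $S\subset\RR^d$ containing $0$, the \emph{extinction set}, is given. Every integral curve of an $F^i$ which meets $S$ lies in $S$. We set
\[
M_0=M\cap S,\qquad M_+=M\setminus S,\qquad D(x)=\dist(x,S),
\]
and assume that $0$ is in the closure of $M_+$.
\item[C3] (a) If $x_n\to0$ in $M\setminus\{0\}$ and $D(x_n)=o(|x_n|)$, then $\dist(x_n,W^-)=o(|x_n|)$. Here $W^-$ is the space of vectors with negative growth rate (Section \ref{sec:rates}).

(b) $Z$ has no invariant probability on $(M_0\setminus\{0\})\times E$.
\end{description}
The main case is $S=\{0\}$, as in \cite{BS}. Then $D(x)=|x|$ and C3 is empty. The invariant subspace in the persistence theorem of \cite{Str} also satisfies C3.

The idea is to linearize the motion of all the monomials of degree at most $k$ in $X$, and not only that of $X$. The resulting linear system has a nonrandom subspace $W_k$ of vectors which do not grow exponentially. Our main result says that the origin repels the process exponentially if and only if the monomials of $x$ stay far enough from $W_k$. For $S=\{0\}$ this means at distance at least $c|x|^k$, for some $k$. The link with the top Lyapunov exponent comes from the invariance of $W_k$ under the whole Lie algebra generated by $\mathrm F$. If one direction grows, and the brackets span $\RR^d$ at the points of $M_+$, then the monomials of these points cannot be too close to $W_k$.

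The tools are classical. Linearization by monomials goes back to Carleman \cite{Car}, and the nonrandom subspaces to Furstenberg and Kifer \cite{FK} and Hennion \cite{Hen}. Polar coordinates, and the passage from a logarithmic drift to a Lyapunov function, are used as in \cite{Ben,BS}. The analytic results also use {\L}ojasiewicz's inequality and a variant of Hadamard's graph transform.

\subsection{Outline of contents}
Section \ref{sec:linear} introduces the linearized systems of all orders and the repulsion condition \Rep. Section \ref{sec:main} states the main results.
\begin{itemize}
\item For analytic vector fields with no zero growth rate, failure of \Rep{} forces extinction from some points of $M_+$ (Theorem \ref{th:ext}).
\item For smooth vector fields, \Rep{} implies persistence. It is equivalent to the exponential estimates of \cite{BS} on exit times (Theorem \ref{th:pers}) and, under a bracket condition, on total variation (Theorem \ref{th:erg}).
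\item For analytic vector fields satisfying the weak bracket condition at an accessible point, \Rep{} holds if and only if the top Lyapunov exponent is positive (Theorem \ref{th:top}).
\end{itemize}
Section \ref{sec:ex} gives examples. The persistence theorems are proved in Section \ref{sec:proofs} and the extinction theorem in Section \ref{sec:proofext}. The appendix contains the proof of the basic facts on linear systems.

\subsection{Notation}
We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for operator norms and $B(0,r)$ for closed balls. The letters $c,C$ denote positive constants which may change from line to line, and may depend on the order $k$ under consideration. A vector field $G$ acts on functions by $Gu=\langle G,\nabla u\rangle$.

\paragraph{Markov processes} $\PP_{x,i}$ is the law of $Z$ started at $(x,i)$, $(P_t)$ is its semigroup, and $\Pi_t=\frac1t\int_0^t\delta_{Z_s}ds$. The semigroup is Feller, and almost surely all limit points of $(\Pi_t)$ are invariant \cite[Section 2]{BLMZ}. The process is \emph{stochastically persistent} if, from every point of $M_+\times E$,
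\[
\lim_{r\to0}\limsup_{t\to\infty}\Pi_t(\{D\le r\}\times E)=0\quad\text{almost surely.}
\]
We let $J$ be the Markov chain on $E$ with rates $a_{ij}(0)$, and $p$ its invariant probability. Its laws started from $i$ and from $p$ are $\PP_i$ and $\PP_p$.

\paragraph{Accessibility and brackets} A point $q$ is \emph{accessible} from $M_+$ if, for each $x\in M_+$, it is a limit of points $\Psi^{i_n}_{t_n}\circ\dots\circ\Psi^{i_1}_{t_1}(x)$ with $t_1,\dots,t_n\ge0$. Put $\mathrm F_0=\mathrm F$ and $\mathrm F_{m+1}=\mathrm F_m\cup\{[F^i,G]:i\in E,\ G\in\mathrm F_m\}$. The \emph{weak bracket condition} holds at $q$ if the vectors $G(q)$, $G\in\bigcup_m\mathrm F_m$, span $\RR^d$. The \emph{strong bracket condition} is defined likewise, with $\{F^i-F^j\}_{i,j\in E}$ in place of $\mathrm F_0$.

\section{The linearized systems}\label{sec:linear}

\subsection{Growth rates}\label{sec:rates}
Let $B=(B^i)_{i\in E}$ be endomorphisms of a Euclidean space $H$. For a c\`adl\`ag path $\omega$ in $E$, let $\varphi_B(t,\omega)$ be the fundamental solution of $\dot v=B^{\omega_t}v$. The \emph{growth rate} of $v\in H$ is the number
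\[
\chi_B(v)=\operatorname*{ess\,sup}_{\PP_p}\ \limsup_{t\to\infty}\frac1t\log|\varphi_B(t,J)v|.
\]
Set $W(B)=\{\chi_B\le0\}$ and $W^-(B)=\{\chi_B<0\}$. The next proposition is a continuous time version of results in \cite{FK,Hen}. It is proved in the appendix.

\begin{proposition}\label{prop:FK}\leavevmode
\begin{description}
\item[(i)] $\chi_B$ is unchanged if $\PP_p$ is replaced by any $\PP_i$. The sets $W(B)$ and $W^-(B)$ are subspaces, invariant under every $B^i$.
\item[(ii)] The quantity $\limsup_{t\to\infty}\frac1t\max_i\EE_i\log\|\varphi_B(t,J)|_{W}\|$ is nonpositive for $W=W(B)$ and negative for $W=W^-(B)$.
\item[(iii)] Let $\bar B$ be the family induced on $H/W(B)$. There are $\alpha,t_0>0$ such that
\[
\EE_i\log|\varphi_{\bar B}(t,J)v|\ge\alpha t
\]
for all $t\ge t_0$, all $i\in E$ and all unit vectors $v\in H/W(B)$.
\end{description}
\end{proposition}

Let $A^i=DF^i(0)$ and $W^-=W^-(A)$. The top Lyapunov exponent of $\varphi_A$ is $\lambda_1=\max\chi_A$.

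We recall the rates used in \cite{BS}. The direction $\Theta_t$ of $\varphi_A(t,J)v$ forms with $J$ a Feller process on $\mathbb S^{d-1}\times E$, the \emph{angular process}. For an invariant probability $\mu$ of this process, and any $t>0$,
\begin{equation}\label{eq:Lambda}
\Lambda(\mu):=\int\langle A^i\vartheta,\vartheta\rangle\,\mu(d\vartheta\,di)=\frac1t\int\EE_i\log|\varphi_A(t,J)\vartheta|\,\mu(d\vartheta\,di).
\end{equation}
If $M$ is locally star shaped at $0$, with tangent cone $C_M$, then $\Lambda^-$ and $\Lambda^+$ are the extreme values of $\Lambda(\mu)$ over the ergodic $\mu$ carried by $C_M\times E$. By \cite[Proposition 2.5]{BS} these $\Lambda(\mu)$ are Lyapunov exponents, and $\Lambda^+=\lambda_1$ if $C_M$ has nonempty interior. In particular $\Lambda^+>0$ always implies $\lambda_1>0$.

\subsection{Linearization of order $k$}
Let $\Pol_k$ be the space of polynomials on $\RR^d$ of degree at most $k$ which vanish at $0$, and let $H_k$ be its dual. We declare the monomials orthonormal. Let $j_k(x)\in H_k$ be the evaluation at $x$, that is, the list of the monomials of $x$ of degrees $1,\dots,k$. Write $T_ku$ for the Taylor polynomial of order $k$ of $u$ at $0$.

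A smooth vector field $G$ with $G(0)=0$ does not lower orders of vanishing. It therefore induces an endomorphism $G^{[k]}$ of $\Pol_k$, with $T_k(Gu)=G^{[k]}T_ku$, and $G\mapsto G^{[k]}$ is a morphism of Lie algebras. Let $A_k^i$ be the transpose of $(F^i)^{[k]}$. Then $H_1=\RR^d$, $A_1^i=A^i$, and Taylor's formula gives
\begin{equation}\label{eq:carleman}
Dj_k(x)F^i(x)=A_k^i\,j_k(x)+O(|x|^{k+1}),\qquad x\in M.
\end{equation}
Let $W_k=W(A_k)\subset H_k$, and let $U_k\subset\Pol_k$ be its annihilator. Let $f_k(x)$ be the class of $j_k(x)$ in $H_k/W_k$, so that
\[
|f_k(x)|=\dist(j_k(x),W_k)=\max\{|u(x)|:u\in U_k,\ |u|\le1\}.
\]
Finally, set
\[
g_k(x)=|f_k(x)|+|x|^{k+1}.
\]
For $l\le k$ we regard $H_l$ as a subspace of $H_k$, through the transpose of $T_l:\Pol_k\to\Pol_l$.

\begin{lemma}\label{lem:jets}\leavevmode
\begin{description}
\item[(i)] For $l\le k$ we have $W_l=W_k\cap H_l$ and $T_lU_k=U_l$. Hence $|f_l(x)|\le C(|f_k(x)|+|x|^{l+1})$ on $M$.
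\item[(ii)] $G^{[k]}U_k\subset U_k$ for every $G\in\bigcup_m\mathrm F_m$.
\item[(iii)] If $\lambda_1\le0$, then $f_k=0$ for all $k$.
\end{description}
\end{lemma}
\begin{proof}
(i) $A_l^i$ is the restriction of $A_k^i$ to $H_l$, which gives the first identity. The annihilator of $T_lU_k$ in $H_l$ is $W_k\cap H_l$, which gives the second.

(ii) This holds for $G=F^i$ by Proposition \ref{prop:FK} (i), and passes to brackets.

(iii) We have $W_1=H_1$. Suppose that $W_{k-1}=H_{k-1}$. Then $H_k/W_k$ is a quotient of $H_k/H_{k-1}$. On the latter space $\varphi_{A_k}$ acts as the $k$-th symmetric power of $\varphi_A$, so all growth rates there are at most $k\lambda_1\le0$. By Proposition \ref{prop:FK} (ii) and (iii), $H_k/W_k=\{0\}$.
\end{proof}

Let $\idm$ be the maximal ideal of the ring $\RR[[x]]$ of formal power series in $d$ variables. Put
\[
U=\{u\in\idm:\ T_ku\in U_k\text{ for all }k\},
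\]
and let $\ida$ be the ideal generated by $U$. By Lemma \ref{lem:jets} (i), $T_kU=U_k$.

\begin{lemma}\label{lem:ideal}\leavevmode
\begin{description}
\item[(i)] The ideals $\ida$ and $\ida+\idm^j$ are stable under $u\mapsto F^iu$ and under $u\mapsto u\circ\Psi^i_t$.
\item[(ii)] $T_1\ida=U_1$, the space of linear forms vanishing on $W_1$.
\item[(iii)] If a smooth function $v$ has its Taylor series in $\ida+\idm^{k+1}$, then $|v|\le Cg_k$ near $0$.
\end{description}
\end{lemma}
\begin{proof}
Since $T_k(u\circ\Psi^i_t)=\exp(t(F^i)^{[k]})T_ku$, both maps in (i) preserve $U$. They also preserve $\idm^j$. The first is a derivation and the second is a ring morphism, whence (i). An element of $\ida$ is a finite sum $\sum c_bu_b$ with $u_b\in U$. Its linear part is $\sum c_b(0)T_1u_b$, whence (ii). In (iii) we have $v=\sum(T_kc_b)(T_ku_b)+O(|x|^{k+1})$ with $T_ku_b\in U_k$.
\end{proof}

\subsection{The repulsion condition}
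Our criterion is the following.
\begin{description}
\item[(R)] There is an integer $N\ge1$ such that, for every $k\ge1$,
$\displaystyle\ \inf_{x\in M_+}\frac{g_k(x)}{D(x)^N}>0$.
\end{description}
Only points near $0$ matter here, because $g_k(x)\ge|x|^{k+1}$ and $D$ is bounded on $M$. The dynamics enters only through $a(0)$ and the Taylor series of the $F^i$. When $S=\{0\}$, a single order has to be found.

\begin{proposition}\label{prop:Rk}
Let $S=\{0\}$. Then \Rep{} holds if and only if, for some $k\ge1$,
\begin{equation}
\liminf_{x\to0,\ x\in M_+}\frac{\dist(j_k(x),W_k)}{|x|^k}>0.\tag{R$_k$}
\end{equation}
If $M$ is locally star shaped at $0$, then $(\mathrm R_1)$ is equivalent to $\Lambda^->0$.
\end{proposition}
\begin{proof}
Clearly \Rep{} implies $(\mathrm R_N)$. Assume $(\mathrm R_N)$. Near $0$ in $M$ we then have $g_k(x)\ge c|x|^N$ for every $k$. For $k\ge N$ this follows from Lemma \ref{lem:jets} (i), and for $k<N$ from $g_k(x)\ge|x|^{k+1}$.

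Condition $(\mathrm R_1)$ says that $C_M\cap W_1=\{0\}$. If it fails, the unit vectors of $C_M\cap W_1$ form a nonempty compact positively invariant set. This set carries an ergodic $\mu$, and $\Lambda(\mu)\le0$ by \eqref{eq:Lambda} and Proposition \ref{prop:FK} (ii). Conversely, let $\Lambda^-\le0$. There are finitely many Lyapunov exponents, so $\Lambda^-=\Lambda(\mu)$ for some ergodic $\mu$. By Birkhoff's theorem and Proposition \ref{prop:FK} (i), $\chi_A(\vartheta)=\Lambda(\mu)\le0$ for $\mu$-almost every $(\vartheta,i)$. Thus $C_M\cap W_1\ne\{0\}$.
\end{proof}

At order two the condition can often be checked by hand.

\begin{proposition}\label{prop:R2}
Let $S=\{0\}$ and $W_1=\RR e$, with $|e|=1$ and $A^ie=\alpha_ie$. Then $(\mathrm R_2)$ holds unless there is $v\in\RR^d$ such that
\begin{equation}\label{eq:parabola}
(A^i-2\alpha_i)v+\tfrac12D^2F^i(0)(e,e)\in\RR e\qquad\text{for all }i\in E.
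\end{equation}
\end{proposition}
\begin{proof}
Write the elements of $H_2$ as pairs made of a vector and a symmetric matrix, with $j_2(x)=(x,xx^T)$. Suppose that $x_n\to0$, $x_n\neq0$ and $|f_2(x_n)|=o(|x_n|^2)$. By Lemma \ref{lem:jets} (i), $x_nx_n^T/|x_n|^2\to ee^T$. So $ee^T$ lies in the projection of $W_2$ on the second factor, that is, $(v,ee^T)\in W_2$ for some $v$. The vector $(A_2^i-2\alpha_i)(v,ee^T)$ also lies in $W_2$. Its second component is zero and its first is the left side of \eqref{eq:parabola}. We conclude since $W_2\cap H_1=\RR e$.
\end{proof}

\subsection{Relation with the top Lyapunov exponent}

\begin{hypothesis}\label{hyp:an}
The $F^i$ are real analytic, and the sets $M$ and $S$ are subanalytic in a neighborhood of $0$.
\end{hypothesis}
A set is subanalytic near $0$ if, for instance, it is described there by finitely many analytic equations and inequalities. This covers neighborhoods of $0$, polytopes, subspaces and $\{0\}$.

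We use {\L}ojasiewicz's inequality \cite[Theorem 6.4]{BM}: if $h_1,h_2$ are continuous subanalytic functions on a compact subanalytic set and $h_1^{-1}(0)\subset h_2^{-1}(0)$, then $|h_1|\ge c|h_2|^N$ for some $N$. Under Hypothesis \ref{hyp:an} it applies on $M\cap B(0,\delta)$, for small $\delta$, with $h_2=D$.

\begin{proposition}\label{prop:bracket}
Assume Hypothesis \ref{hyp:an}, $\lambda_1>0$, and the weak bracket condition at every point of $M_+$ close to $0$. Then \Rep{} holds.
\end{proposition}
\begin{proof}
The ring of analytic germs at $0$ is Noetherian. So there are $m$ and a ball around $0$ on which each element of $\mathrm F_{m+1}$ is a combination of elements of $\mathrm F_m$ with analytic coefficients. By induction, using $[F^i,hG]=(F^ih)G+h[F^i,G]$, the same is true of all higher brackets on the same ball. The analytic function
\[
\Delta(x)=\det\sum_{G\in\mathrm F_m}G(x)G(x)^T
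\]
is therefore positive at the points of $M_+$ close to $0$. By {\L}ojasiewicz's inequality there is $N$ such that $\Delta\ge cD^{2N}$ on $M$ near $0$. The matrix above is bounded there, so its smallest eigenvalue is also at least $cD^{2N}$.

Fix $k$. Since $\lambda_1>0$ we have $U_1\ne\{0\}$, and Lemma \ref{lem:jets} (i) provides $u\in U_k$ with $\nabla u(0)\ne0$. For $G\in\mathrm F_m$ we have $Gu=G^{[k]}u+O(|x|^{k+1})$, and $G^{[k]}u\in U_k$ by Lemma \ref{lem:jets} (ii). Hence, for $x\in M$ near $0$,
\[
cD(x)^{2N}\le\sum_{G\in\mathrm F_m}\langle G(x),\nabla u(x)\rangle^2\le Cg_k(x)^2 .
\]
As $N$ does not depend on $k$, this is \Rep.
\end{proof}

\section{The nonlinear system: main results}\label{sec:main}
Conditions C1--C3 are in force throughout.

\subsection{Extinction}

\begin{theorem}\label{th:ext}
Assume Hypothesis \ref{hyp:an}, and that $\chi_A(v)\ne0$ for all $v\in\RR^d$. If \Rep{} fails, there are an analytic subset $\Gamma$ of a ball around $0$, and constants $\alpha,\theta,C>0$, such that $\Gamma\cap M_+$ accumulates at $0$ and
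\begin{equation}\label{eq:ext}
\PP_{x,i}\Big(\limsup_{t\to\infty}\frac1t\log|X_t|\le-\alpha\Big)\ge1-C|x|^\theta
\qquad\text{for all }x\in\Gamma\cap M,\ i\in E.
\end{equation}
\end{theorem}

\subsection{Persistence}
Let $\tau^\eps=\inf\{t\ge0:D(X_t)\ge\eps\}$.

\begin{theorem}\label{th:pers}
The following are equivalent. In \textnormal{(b)--(d)} the inequality is required for all $(x,i)\in M_+\times E$.
\begin{description}
\item[(a)] Condition \Rep{} holds.
\item[(b)] For some $\theta,\theta',\kappa,C>0$ and all $t\ge0$, $\ \EE_{x,i}D(X_t)^{-\theta'}\le C(1+e^{-\kappa t}D(x)^{-\theta})$.
\item[(c)] For some $\eps,\theta,C>0$ and $b>1$, $\ \EE_{x,i}\,b^{\tau^\eps}\le CD(x)^{-\theta}$.
\item[(d)] For some $\eps,C>0$, $\ \EE_{x,i}\,\tau^\eps\le C(1+|\log D(x)|)$.
\end{description}
When they hold, there are $\theta'',K>0$ with the following properties.
\begin{description}
\item[(i)] From every point of $M_+\times E$, almost surely, $\limsup_{t\to\infty}\int D^{-\theta''}d\Pi_t\le K$. In particular $Z$ is stochastically persistent, and almost surely all limit points of $(\Pi_t)$ are invariant probabilities on $M_+\times E$.
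\item[(ii)] Every invariant probability $\mu$ on $M_+\times E$ satisfies $\int D^{-\theta''}d\mu\le K$.
\end{description}
\end{theorem}

Statement (c) is among the conclusions of \cite[Theorem 3.2]{BS} and of the persistence theorem of \cite{Str}. So, for smooth vector fields, the hypotheses of both theorems are special cases of \Rep, and their conclusions cannot hold under any weaker hypothesis.

\begin{theorem}\label{th:erg}
Assume that the weak bracket condition holds at a point $q\in M_+$ accessible from $M_+$.
\begin{description}
\item[(i)] Under \Rep, $Z$ has a unique invariant probability $\Pi$ on $M_+\times E$. It is absolutely continuous, and $\Pi_t\to\Pi$ almost surely from every point of $M_+\times E$.
\item[(ii)] Suppose in addition that the strong bracket condition holds at $q$, or that $\sum_i\alpha_iF^i(q')=0$ for some $q'\in M_+$ accessible from $M_+$ and some reals $\alpha_i$ of sum $1$. Then \Rep{} holds if and only if there are a probability $\Pi$ on $M_+\times E$ and $\theta,\kappa,C>0$ such that
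\begin{equation}\label{eq:TV}
\|\delta_{x,i}P_t-\Pi\|_{TV}\le CD(x)^{-\theta}e^{-\kappa t}\qquad\text{for all }(x,i)\in M_+\times E,\ t\ge0.
\end{equation}
\end{description}
\end{theorem}

\begin{theorem}\label{th:top}
Assume Hypothesis \ref{hyp:an}, and that the weak bracket condition holds at a point of $M_+$ accessible from $M_+$. Then
\[
\Rep\iff\lambda_1>0 .
\]
In particular $\lambda_1>0$ implies all the conclusions of Theorems \ref{th:pers} and \ref{th:erg} \textnormal{(i)}. Under the additional assumption of Theorem \ref{th:erg} \textnormal{(ii)}, it is equivalent to \eqref{eq:TV}.
\end{theorem}

Taking $S=\{0\}$, we see that under Hypothesis \ref{hyp:an} Theorems 3.3 and 3.4 of \cite{BS} hold with $\Lambda^+>0$ in place of $\Lambda^->0$, and no other change.

\subsection{A dichotomy, and the critical case}
Theorems \ref{th:ext} and \ref{th:pers} combine into a statement which needs neither brackets nor accessibility.

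\begin{corollary}\label{cor:dich}
Assume Hypothesis \ref{hyp:an}, and that $\chi_A(v)\ne0$ for all $v$. The following are equivalent: condition \Rep; stochastic persistence; $\PP_{x,i}(X_t\to0)=0$ for all $(x,i)\in M_+\times E$.
\end{corollary}

\begin{remark}
Theorems \ref{th:pers}--\ref{th:top} allow zero growth rates. If such a rate occurs and \Rep{} fails, they rule out the exponential estimates, but they do not decide stochastic persistence. Both answers are then possible, as $\dot x=x^3(1-x)$ and $\dot x=-x^3$ on $[0,1]$ show.
\end{remark}

\section{Lorenz and epidemic models in a fluctuating environment}\label{sec:ex}
In these examples $E=\{0,1\}$ and the jump rates are arbitrary. Each of them has $\Lambda^-<0<\Lambda^+$, and none satisfies the assumptions of \cite{Str}.

\begin{example}[Lorenz vector fields without an invariant axis]
Switching between Lorenz vector fields is studied in \cite{BH,Str}. The $z$-axis is then invariant, and the process tends to $0$ along it. We add a quadratic perturbation:
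\[
F^i(x,y,z)=\big(10(y-x)+\eps z^2,\ \ r_ix-y-xz,\ \ xy-bz-\eps xz\big),
\]
where $b=8/3$, $r_0=28$, $0<|r_1-28|\le4$ and $0<|\eps|\le1/10$. The derivative of $\frac12(x^2+y^2+(z-38)^2)$ along $F^i$ is
\[
-10x^2-y^2-bz^2+(r_i-28)xy+38\eps xz+38bz.
\]
Its quadratic part is negative definite, so a large ball $M$ centered at $(0,0,38)$ is positively invariant. Take $S=\{0\}$.

The matrix $A^i$ is block diagonal, with blocks $B^i=\left(\begin{smallmatrix}-10&10\\ r_i&-1\end{smallmatrix}\right)$ and $-b$. The $B^i$ have no common eigenvector, so $W(B)$ is $\{0\}$ or $\RR^2$. They have nonnegative off-diagonal entries, and $B^iw\ge10w$ componentwise for $w=(1,2)$. Thus $\chi_B(w)\ge10$, $W(B)=\{0\}$, and $W_1$ is the $z$-axis. Condition \eqref{eq:parabola} reads
\[
(2b-10)v_1+10v_2+\eps=0,\qquad r_iv_1+(2b-1)v_2=0\quad(i=0,1).
\]
The last two equations force $v_1=v_2=0$, which contradicts the first. So $(\mathrm R_2)$ holds. However small $\eps\neq0$ is, the process is persistent from \emph{every} nonzero point, with all the estimates of Theorem \ref{th:pers}.
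\end{example}

\begin{example}[All orders are needed, and so is analyticity]\label{ex:epi}
On $M=[0,1]^2$, with $S=\{0\}$, let
\[
F^i(x,y)=\big(y-x,\ \ (1-y)(y+i\gamma(x))-y/2\big).
\]
Here $\gamma$ is smooth, positive on $(0,1]$, and $\gamma(0)=\gamma'(0)=0$. One can think of $y$ as a proportion of infected hosts, and of $x$ as an amount of free pathogen which is infectious in environment $1$ only. We have $\Lambda^-=-1$ and $\Lambda^+=\lambda_1=1/2$.

The zero $q=(\frac12,\frac12)$ of $F^0$ attracts all points with $y>0$, and $F^1$ moves the other points of $M_+$ into this region. So $q$ is accessible. The vector $(F^1-F^0)(q)$ is a nonzero multiple of $(0,1)$, and $[F^0,F^1-F^0](q)$ is a nonzero multiple of $(1,-\frac12)$. So the strong bracket condition holds at $q$.

Suppose that $\gamma(x)=O(x^{k+1})$. Then $(F^i)^{[k]}$ preserves the multiples of $y$, and maps $x^n$ to $-nx^n$ modulo these. Their annihilator in $H_k$ is therefore contained in $W_k$. It contains $j_k(x,0)$, so $(\mathrm R_k)$ fails.
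\begin{itemize}
\item Let $\gamma(x)=x^n$ with $n\ge2$. Theorem \ref{th:top} gives \eqref{eq:TV}, although $(\mathrm R_k)$ fails for all $k<n$. No fixed order suffices in Proposition \ref{prop:Rk}, even in the plane.
\item Let $\gamma(x)=e^{-1/x^2}$. Then \Rep{} fails, hence so does \eqref{eq:TV}, although $\lambda_1>0$. Moreover, from any point of $M_+$, the coordinate $y$ becomes positive almost surely and $\dot y\ge y(\frac12-y)$, so $X_t\not\to0$. Thus Theorems \ref{th:ext} and \ref{th:top} are false for $C^\infty$ vector fields.
\end{itemize}
\end{example}

\begin{example}[Transverse rates of both signs]
Take $\gamma(x)=x^2$ in Example \ref{ex:epi} and add the equation $\dot z=y-2z$. Let $M=[0,1]^3$ and let $S$ be the $z$-axis. Conditions C2 and C3 hold. The growth rates transverse to $S$ are $-1$ and $1/2$, whereas \cite{Str} needs both to be positive. The zero $q=(\frac12,\frac12,\frac14)$ of $F^0$ is accessible from $M_+$. At $q$, the field $F^1-F^0$ and its first two brackets with $F^0$ are nonzero multiples of
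\[
(0,1,0),\qquad(1,-\tfrac12,1),\qquad(-\tfrac32,\tfrac14,-\tfrac52).
\]
These are independent, so Theorem \ref{th:top} gives \eqref{eq:TV}.
\end{example}

\section{Proofs of Theorems \ref{th:pers}--\ref{th:top}}\label{sec:proofs}

\subsection{Preliminary estimates}
Let $L$ be a common Lipschitz constant of the $F^i$ on the ball of radius $1+2\max_M|x|$ around $0$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{description}
\item[(i)] Along every trajectory starting at $x\in M$,
\[
e^{-Lt}|x|\le|X_t|\le e^{Lt}|x|,\qquad e^{-Lt}D(x)\le D(X_t)\le e^{Lt}D(x).
\]
\item[(ii)] Fix $T$. As $x\to0$, the law of $(I_t)_{t\le T}$ under $\PP_{x,i}$ tends in total variation to the law of $(J_t)_{t\le T}$ under $\PP_i$.
\item[(iii)] If $|\xi|\le b$ and $\EE\xi\le-a<0$, then $\EE e^{\theta\xi}\le1-\theta a/2$ for $0<\theta\le a/(2b^2)$.
\end{description}
\end{lemma}
\begin{proof}
(i) A point $y\in S$ nearest to $x$ has $|y|\le2|x|$. For $|s|$ small, uniformly in $x\in M$, we get $D(\Psi^i_sx)\le|\Psi^i_sx-\Psi^i_sy|\le e^{L|s|}D(x)$. Apply this forwards and backwards along the trajectory. The bounds on $|X_t|$ are the case $S=\{0\}$.

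(ii) Build $I$ and $J$ by thinning the same Poisson process. They differ before time $T$ with probability at most $T\sup\sum_{i,j}|a_{ij}(y)-a_{ij}(0)|$, the supremum being over $y\in M$ with $|y|\le e^{LT}|x|$.

(iii) Use $e^s\le1+s+s^2$ for $|s|\le1$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\Gamma\subset M$ and $\delta>0$. Assume that trajectories starting in $\Gamma$ remain in $\Gamma$ as long as they remain in $B(0,\delta)$, and that $\dist(x,W^-)=o(|x|)$ as $x\to0$ in $\Gamma$. Then \eqref{eq:ext} holds for some $\alpha,\theta,C>0$.
\end{lemma}
\begin{proof}
If $W^-=\{0\}$, then $\Gamma\setminus\{0\}$ stays away from $0$ and it suffices to take $C$ large. Otherwise, by Proposition \ref{prop:FK} (ii), choose $T$ with $\EE_i\log\|\varphi_A(T,J)|_{W^-}\|\le-2$ for all $i$. Let $y$ be the orthogonal projection of $x\in\Gamma\setminus\{0\}$ on $W^-$. Uniformly in the path $I$ we have $X_T=\varphi_A(T,I)y+o(|x|)$, and hence
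\[
\log(|X_T|/|x|)\le\log\|\varphi_A(T,I)|_{W^-}\|+o(1).
\]
By Lemma \ref{lem:basic} there are $0<r<e^{-LT}\delta$, $\theta>0$ and $\rho<1$ such that $\EE_{x,i}|X_T|^\theta\le\rho|x|^\theta$ on $\Gamma\cap B(0,r)$. Let $\nu$ be the first $n$ with $|X_{nT}|>r$. Then $\rho^{-(n\wedge\nu)}|X_{(n\wedge\nu)T}|^\theta$ is a nonnegative supermartingale. So $\PP_{x,i}(\nu<\infty)\le(|x|/r)^\theta$, and $|X_{nT}|^\theta=O(\rho^n)$ almost surely on $\{\nu=\infty\}$. Lemma \ref{lem:basic} (i) handles the intermediate times.
\end{proof}

\subsection{A Lyapunov function}
We combine two drift estimates: $|X|$ decreases in a cone around $S$, and $g_k(X)$ increases where $|f_k|$ dominates the remainder in \eqref{eq:carleman}.

\begin{lemma}\label{lem:drift1}
There is $\alpha>0$ with the following property. For every large enough $T$ there is $\eta>0$ such that
\[
\EE_{x,i}\log(|X_T|/|x|)\le-\alpha T\qquad\text{if }x\in M\setminus\{0\},\ D(x)\le\eta|x|.
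\]
\end{lemma}
\begin{proof}
Write $x=r\vartheta$ with $|\vartheta|=1$. The map $F^i(r\vartheta)/r$ extends smoothly to $r=0$, with value $A^i\vartheta$. So, as in \cite[Section 5.2]{BS}, $Z$ lifts to a Feller process on $\hat M\times E$, where
\[
\hat M=\{(r,\vartheta)\in\RR_+\times\mathbb S^{d-1}:r\vartheta\in M\}
\]
is compact. On $\{r=0\}$ the lift is the angular process. Let $(\hat P_t)$ be its semigroup and put $h(r,\vartheta,i)=\langle\vartheta,F^i(r\vartheta)/r\rangle$. The expectation in the lemma equals $\int_0^T\hat P_th(|x|,x/|x|,i)\,dt$.

Let $\Sigma\subset\hat M$ be the union of the lift of $M_0\setminus\{0\}$ and of $\{0\}\times(W^-\cap\mathbb S^{d-1})$. It is positively invariant, and it is compact by C3 (a). By C3 (b), an invariant probability $\mu$ on $\Sigma\times E$ is carried by $\{r=0\}$. So $\int h\,d\mu<0$, by \eqref{eq:Lambda} and Proposition \ref{prop:FK} (ii). Lemma \ref{lem:average} gives $\alpha>0$ such that $\int_0^T\hat P_th\,dt\le-2\alpha T$ on $\Sigma\times E$ for all large $T$.

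Fix such a $T$. By continuity the integral is at most $-\alpha T$ on $\mathcal O\times E$, for some open set $\mathcal O\supset\Sigma$. By C3 (a), if $D(x_n)/|x_n|\to0$ then all limit points of $(|x_n|,x_n/|x_n|)$ are in $\Sigma$. So $\mathcal O$ contains the lift of $\{x\in M\setminus\{0\}:D(x)\le\eta|x|\}$ for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:drift2}
Fix $k\geq1$. Along all trajectories in $M\setminus\{0\}$ we have $|\log(g_k(X_t)/g_k(X_0))|\le Ct$. For every large enough $T$ there are $K,r>0$ such that
\[
\EE_{x,i}\log\frac{g_k(X_T)}{g_k(x)}\ge1\qquad\text{if }x\in M,\ 0<|x|\le r,\ |f_k(x)|\ge K|x|^{k+1}.
\]
\end{lemma}
\begin{proof}
Let $B$ be the family induced by $A_k$ on $H_k/W_k$. By \eqref{eq:carleman},
\[
\frac{d}{dt}f_k(X_t)=B^{I_t}f_k(X_t)+O(|X_t|^{k+1}).
\]
Hence $|\frac{d}{dt}g_k(X_t)|\le Cg_k(X_t)$ almost everywhere, which is the first claim.

Take $T$ so large that $\EE_i\log|\varphi_B(T,J)v|\ge3$ for all $i$ and all unit $v$, by Proposition \ref{prop:FK} (iii). Variation of constants and Lemma \ref{lem:basic} (i) give, for every path $I$,
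\[
|f_k(X_T)-\varphi_B(T,I)f_k(x)|\le C_T|x|^{k+1},\qquad|\varphi_B(T,I)f_k(x)|\ge c_T|f_k(x)|.
\]
Let $K=\max(1,2C_T/c_T)$. If $|f_k(x)|\ge K|x|^{k+1}$, then $g_k(X_T)\ge\frac12|\varphi_B(T,I)f_k(x)|$ and $g_k(x)\le2|f_k(x)|$. By Lemma \ref{lem:basic} (ii), the expectation is at least $3-\log4-o(1)$ as $x\to0$.
\end{proof}

\begin{proposition}\label{prop:lyap}
Assume \Rep. There are a continuous function $V$ on $M_+$ and constants $T,\theta,\theta'>0$ and $\rho<1$ such that
\[
cD^{-\theta'}\le V\le CD^{-\theta},\qquad P_TV\le\rho V+C\quad\text{on }M_+\times E.
\]
\end{proposition}
\begin{proof}
The order of the choices matters. Take $N$ from \Rep{} and $\alpha$ from Lemma \ref{lem:drift1}. Choose an integer $m\ge(L+1)/\alpha$, and define $k$ by
\[
k+1=N(m+1).
\]
Then fix $T\ge1$ large enough for Lemmas \ref{lem:drift1} and \ref{lem:drift2}, and let $\eta,K,r$ be given by these lemmas. Set
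\[
V_1(x)=\Big(\frac{|x|^m}{D(x)}\Big)^{\theta},\qquad V_2(x)=g_k(x)^{-\theta/(k+1)}.
\]
The increments over $[0,T]$ of $\log(|X|^m/D(X))$ and of $\log g_k(X)$ are bounded by a constant. So $P_TV_1\le CV_1$ and $P_TV_2\le CV_2$ everywhere. When $D(x)\le\eta|x|$, the first increment has mean at most $-m\alpha T+LT\le-1$. By Lemma \ref{lem:basic} (iii) we can fix $\theta>0$ and $\rho_0<1$ such that
\begin{align}
P_TV_1&\le\rho_0V_1&&\text{if }D(x)\le\eta|x|,\label{eq:V1}\\
P_TV_2&\le\rho_0V_2&&\text{if }|x|\le r\text{ and }|f_k(x)|\ge K|x|^{k+1}.\label{eq:V2}
\end{align}

Outside the region in \eqref{eq:V1}, $V_1\le(|x|^{m-1}/\eta)^\theta$ is bounded. We claim that $V_2\le C(1+V_1)$ outside the region in \eqref{eq:V2}. We always have $V_2\le|x|^{-\theta}$, which settles the case $|x|>r$. If $|f_k(x)|<K|x|^{k+1}$, then \Rep{} gives
\[
cD(x)^N\le g_k(x)\le(K+1)|x|^{N(m+1)}.
\]
So $D(x)\le C|x|^{m+1}$, and $V_1\ge c|x|^{-\theta}\ge cV_2$. This proves the claim. Consequently, on the whole of $M_+\times E$,
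\[
P_TV_1\le\rho_0V_1+C,\qquad P_TV_2\le\rho_0V_2+CV_1+C.
\]
For $\beta\geq1$ large, $V=V_2+\beta V_1$ satisfies the drift inequality with $\rho=(1+\rho_0)/2$.

The upper bound on $V$ follows from $D(x)\le|x|\le C$. Since $g_k(x)\le C|x|$, we have $|x|^{-\theta}\le CV_2^{k+1}$. Thus $D^{-\theta}=V_1|x|^{-m\theta}\le CV^{1+m(k+1)}$, which is the lower bound.
\end{proof}

\begin{remark}
Suppose that $S=\{0\}$ and that $(\mathrm R_k)$ holds. The region in \eqref{eq:V2}, for this $k$, then contains all points of $M_+$ near $0$, and one can take $V=V_2$. Only $C^{k+1}$ regularity is used. For $k=1$ this recovers \cite[Theorem 3.2]{BS} with its $C^2$ assumption.
\end{remark}

\subsection{A lower bound on the escape time}
The necessity of \Rep{} rests on the next result. The essential point is that $c_0$ does not depend on $k$.

\begin{proposition}\label{prop:slow}
There is $c_0>0$ such that, for all $k\ge1$, $\eps>0$ and $i\in E$, with $t_x=c_0\log(1/g_k(x))$,
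\[
\PP_{x,i}\Big(\sup_{t\le t_x}|X_t|<\eps\Big)\longrightarrow1\qquad\text{as }x\to0\text{ in }M\setminus\{0\}.
\]
\end{proposition}
\begin{proof}
As $\RR[[x]]$ is Noetherian, $\ida$ has finitely many generators. Arrange them in a vector $u$. By Lemma \ref{lem:ideal} (i), $F^iu=\mathsf C^iu$ for some matrices $\mathsf C^i$ of formal series. Set
\[
L_0=1+\max_i\|\mathsf C^i(0)\|,\qquad c_0=\frac1{15L_0}.
\]
Now fix $k$ and let $w=T_ku$. Truncating the identity above and using Lemma \ref{lem:ideal} (ii) and (iii), we get near $0$
\begin{equation}\label{eq:w}
|F^iw|\le L_0|w|+C|x|^{k+1},\qquad|w|\le Cg_k,\qquad\dist(x,W_1)\le C(|w(x)|+|x|^2).
\end{equation}
Put $R=g_k(x)^{1/(k+1)}$. Then $|x|\le R$, $R\to0$ as $x\to0$, and $e^{L_0t_x}=R^{-(k+1)/15}$. Let $\sigma$ be the first time at which $|X_t|\ge R^{2/3}$. It suffices to show that $\PP_{x,i}(\sigma>t_x)\to1$.

\emph{Motion transverse to $W_1$.} For $t\le\sigma\wedge t_x$, Gronwall's lemma and \eqref{eq:w} give
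\[
|w(X_t)|\le Ce^{L_0t_x}R^{2(k+1)/3}=CR^{3(k+1)/5}\le CR^{6/5}.
\]
Hence $\dist(X_t,W_1)\le CR^{6/5}$. If $W_1=\{0\}$ we are done. Otherwise let $y_t$ be the orthogonal projection of $X_t$ on $W_1$. Since $W_1$ is invariant under the $A^i$,
\begin{equation}\label{eq:y}
\dot y_t=A^{I_t}y_t+O(R^{6/5}),\qquad t\le\sigma\wedge t_x.
\end{equation}

\emph{Motion along $W_1$.} Let $\phi(t,s)$ be the restriction of $\varphi_A(t,I)\varphi_A(s,I)^{-1}$ to $W_1$. Let $\beta=1/(40c_0(k+1))$, so that $e^{4\beta t_x}=R^{-1/10}$. By Proposition \ref{prop:FK} (ii), choose $T$ with $\EE_j\log\|\varphi_A(T,J)|_{W_1}\|\le\beta T$ for all $j$. The variables $\xi_n=\log\|\phi((n+1)T,nT)\|$ satisfy $|\xi_n|\le LT$. Let $\bar\xi_n$ be the conditional expectation of $\xi_n$ given the past up to time $nT$. For small $R$, the Markov property and Lemma \ref{lem:basic} (ii) give $\bar\xi_n\le2\beta T$ on $\{nT\le\sigma\}$. By Doob's inequality the event
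\[
\max_{n\le t_x/T}\Big|\sum_{l<n}(\xi_l-\bar\xi_l)\Big|\le\beta t_x
\]
has probability at least $1-C/t_x$, which tends to $1$. On this event, for $s\le t\le\sigma\wedge t_x$,
\[
\|\phi(t,s)\|\le e^{2LT+4\beta t_x}=CR^{-1/10}.
\]
Variation of constants in \eqref{eq:y} yields $|y_t|\le CR^{-1/10}(R+t_xR^{6/5})\le CR^{9/10}$. So, for small $R$, we have $|X_t|\le CR^{9/10}<R^{2/3}$ up to time $\sigma\wedge t_x$. This means that $\sigma>t_x$.
\end{proof}

\subsection{Proofs of the persistence theorems}

\begin{proof}[Proof of Theorem \ref{th:pers}]
Assume (a), and take $V$ from Proposition \ref{prop:lyap}. Iteration gives $P_{nT}V\le\rho^nV+C$. By Lemma \ref{lem:basic} (i),
\begin{equation}\label{eq:between}
D(X_t)^{-\theta'}\le CV(X_{nT})\qquad\text{for }nT\le t\le(n+1)T.
\end{equation}
This proves (b). Next fix $\rho_1\in(\rho,1)$, and $\eps$ so small that $V\ge1$ and $P_TV\le\rho_1V$ on $\{D<\eps\}$. Then
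\[
\PP_{x,i}(\tau^\eps>nT)\le\EE_{x,i}[V(X_{nT});\,\tau^\eps>nT]\le\rho_1^nV(x),
\]
which proves (c). Jensen's inequality shows that (c) implies (d).

For the converses fix $k$, and let $x\in M_+$ be close to $0$. Under (d), Proposition \ref{prop:slow} and $D(X_t)\le|X_t|$ give
\[
\tfrac12c_0\log(1/g_k(x))\le\EE_{x,i}\tau^\eps\le C(1+|\log D(x)|),
\]
where $C$ is the constant in (d). Under (b), choose $\eps$ with $\eps^{-\theta'}=4C$, where $C$ is the constant in (b). At time $t_x$ the left side of (b) is at least $2C$, so $g_k(x)^{\kappa c_0}\ge D(x)^\theta$. In both cases $g_k\ge cD^N$ near $0$, with $N$ independent of $k$. This is (a).

It remains to prove (i) and (ii), for which we take $\theta''=\theta'/2$. Let $v_n=V(X_{nT})^{1/2}$. By Jensen's inequality, the conditional expectation of $v_{n+1}$ given the past is at most $\sqrt\rho\,v_n+C$. Therefore
\[
(1-\sqrt\rho)\sum_{l<n}v_l\le v_0+Cn+\mathcal M_n,
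\]
where $\mathcal M$ is a martingale. Its increments are bounded in $L^2$, since $\sup_n\EE_{x,i}v_n^2<\infty$. So $\mathcal M_n/n\to0$ almost surely, and \eqref{eq:between} gives the bound in (i). The rest of (i) follows from Markov's inequality and the lower semicontinuity of $D^{-\theta''}$ on $M$.

Finally let $\mu$ be an invariant probability on $M_+\times E$. By (b) and Jensen's inequality,
\[
\int(n\wedge D^{-\theta'})\,d\mu\le\int n\wedge\big(C+Ce^{-\kappa t}D^{-\theta}\big)\,d\mu .
\]
Letting $t\to\infty$ and then $n\to\infty$ gives $\int D^{-\theta'}d\mu\le C$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:erg}]
(i) The weak bracket condition at $q$ implies that there is at most one invariant probability on $M_+\times E$, and that it is absolutely continuous. This is \cite[Theorem 4.5]{BLMZ}, in the form used in \cite{BS,Str}. (Accessibility from $M_+$ is enough. It forces all ergodic measures on $M_+\times E$ to charge a neighborhood of $q$, and hence to dominate multiples of a common nonzero absolutely continuous measure. Ergodic measures are mutually singular and of pure type.) Existence and the convergence of $\Pi_t$ then follow from Theorem \ref{th:pers} (i).

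(ii) Let $z^*=(q,j)$ in the first case and $z^*=(q',j)$ in the second, for some $j\in E$. By \cite[Theorems 4.2 and 4.4]{BLMZ} and \cite[Theorem 2.6]{BHS} respectively, $z^*$ is a Doeblin point. That is, there are an open neighborhood $\mathcal O\subset M_+\times E$ of $z^*$, a time $s>0$ and a nonzero measure $\nu$ such that $P_s(z,\cdot)\ge\nu$ for $z\in\mathcal O$. By accessibility and \cite[Lemma 3.2]{BLMZ}, each $z\in M_+\times E$ satisfies $P_t(z,\mathcal O)>0$ for some $t$. By the Feller property, $P_t(z,\mathcal O)$ is lower semicontinuous in $(t,z)$.

It follows that $\nu P_t(\mathcal O)>0$ for all $t$ in some open interval. The set of $t$ such that $\inf_{z\in\mathcal O}P_t(z,\mathcal O)>0$ thus contains an open interval. It is stable under addition, so it contains a half line. Let $\mathcal K\subset M_+\times E$ be compact. There are finitely many times $t_l$ such that $\max_lP_{t_l}(z,\mathcal O)\ge c$ on $\mathcal K$. Hence, for every large $t$, there is $c_t>0$ such that $P_t(z,\cdot)\ge c_t\nu$ for all $z\in\mathcal K$.

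Assume \Rep, and let $V,T,\rho,C$ be as in Proposition \ref{prop:lyap}. Harris' theorem \cite{HM} concerns a kernel $Q$ such that $QV\le\gamma V+K$ with $\gamma<1$, and such that the measures $Q(z,\cdot)$ dominate a common nonzero measure on $\{V\le R\}$, for some $R>2K/(1-\gamma)$. It states that $Q$ has a unique invariant probability, and that $\delta_zQ^l$ is within $O((1+V(z))e^{-cl})$ of it in total variation. The set $\{V\le3C/(1-\rho)\}$ is compact in $M_+\times E$, so the theorem applies to $Q=P_{nT}$ for large $n$. Since $P_t$ does not increase total variation, we obtain \eqref{eq:TV}.

Conversely, assume \eqref{eq:TV}. Choose $\eps$ with $\Pi(B(0,\eps)\times E)\le1/4$. Fix $k$. For $x\in M_+$ near $0$, Proposition \ref{prop:slow} and \eqref{eq:TV} at time $t_x$ give $1/4\le CD(x)^{-\theta}g_k(x)^{\kappa c_0}$. This is \Rep.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
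Let $\lambda_1>0$. By Proposition \ref{prop:bracket} it suffices to prove the weak bracket condition at every $x\in M_+$. The argument is classical \cite{Nag}. Let $\mathfrak g(x)$ be the span of the vectors $G(x)$, $G\in\bigcup_m\mathrm F_m$. For each such $G$ the map
\[
t\mapsto D\Psi^i_t(x)^{-1}G(\Psi^i_t(x))
\]
is analytic on $\RR_+$. Its derivatives at $0$ are iterated brackets of $F^i$ with $G$, evaluated at $x$. So it takes its values in $\mathfrak g(x)$, and $\dim\mathfrak g$ cannot increase along trajectories. But $\dim\mathfrak g=d$ near the accessible point. Hence $\dim\mathfrak g=d$ on $M_+$.

Conversely, suppose that \Rep{} holds and $\lambda_1\le0$. By Lemma \ref{lem:jets} (iii), $g_k(x)=|x|^{k+1}$. Taking $k+1=2N$ gives $D(x)\le C|x|^2$ on $M$. By C3 (a), Lemma \ref{lem:ext} applies with $\Gamma=M$. So $X_t\to0$ with positive probability from the points of $M_+$ near $0$. This contradicts Theorem \ref{th:pers} (i).
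\end{proof}

\section{Proof of Theorem \ref{th:ext}}\label{sec:proofext}
The natural candidate for $\Gamma$ is the zero set of $\ida$, but the series in $\ida$ need not converge. We shall produce enough convergent ones.

By assumption $W_1=W^-$. If $W_1=\RR^d$, apply Lemma \ref{lem:ext} to $M$ and let $\Gamma$ be a ball. If $W_1=\{0\}$, then $g_k(x)\ge c|x|$ by Lemma \ref{lem:jets} (i), and \Rep{} holds. In the remaining case write $x=(y,z)\in W_1\times W_1^\perp$, and identify $W_1^\perp$ with $\RR^d/W_1$.

\begin{lemma}\label{lem:words}
There are finitely many compositions $\Phi_1,\dots,\Phi_n$ of flow maps $\Psi^i_t$, of the form
\[
\Phi_l(y,z)=\big(Y_l(y,z),\ \mathsf B_lz+\mathsf N_l(y,z)\big),\qquad Y_l(y,z)=\mathsf A_ly+O(|z|+|y|^2),\quad\mathsf N_l(x)=O(|x|^2),
\]
and matrices $\mathsf L_1,\dots,\mathsf L_n$, such that
\[
\|\mathsf A_l\|\le\tfrac12,\qquad\sum_l\mathsf L_l\mathsf B_l=\mathrm{Id},\qquad\sum_l\|\mathsf L_l\|\le\tfrac14.
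\]
\end{lemma}
\begin{proof}
The flow up to time $T$ along a path $\omega$ has the stated form, with $\mathsf A=\varphi_A(T,\omega)|_{W_1}$ and $\mathsf B=\varphi_{\bar A}(T,\omega)$. Since $W_1=W^-$, the event $\Omega_T=\{\|\mathsf A\|\le1/2\}$ has $\PP_p$-probability tending to $1$. By Proposition \ref{prop:FK} (iii), for $T$ large and all unit $z$,
\[
\EE_p[\log|\mathsf Bz|;\,\Omega_T]\ge\alpha T-LT\,\PP_p(\Omega_T^c)>\log(4d).
\]
So for each unit $z$ some $\omega\in\Omega_T$ satisfies $|\mathsf Bz|>4d$. By compactness of the sphere, finitely many paths in $\Omega_T$ give $\max_l|\mathsf B_lz|\ge4d|z|$ for all $z$.

Each coordinate $z_a$ of $z$, in an orthonormal basis, is then a linear function of $(\mathsf B_lz)_l$. Its norm with respect to $\max_l|\cdot|$ is at most $1/(4d)$. By the Hahn--Banach theorem, $z_a=\sum_l\langle\ell_{a,l},\mathsf B_lz\rangle$ for some vectors with $\sum_l|\ell_{a,l}|\le1/(4d)$. Let $\mathsf L_l$ be the matrix with rows $\ell_{a,l}$.
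\end{proof}

\begin{lemma}\label{lem:graph}
There is an analytic germ $h:W_1\to W_1^\perp$, with $h(y)=O(|y|^2)$, such that the components of $u(y,z)=z-h(y)$ belong to $\ida+\idm^j$ for every $j$.
\end{lemma}
\begin{proof}
\emph{Construction of $h$.} Extend the $\Phi_l$ holomorphically to a complex neighborhood of $0$. Choose $K$ such that $|\mathsf N_l(y,z)|\le K|y|^2$ when $|z|\le|y|$ and $y$ is small. Let $\mathcal H$ be the set of holomorphic maps $h$ from the complex ball $\{|y|<r\}$ to the complexification of $W_1^\perp$, real at real points, such that $|h(y)|\le K|y|^2$. It is complete for the supremum norm. Define
\[
\mathcal Gh(y)=\sum_l\mathsf L_l\Big[h\big(Y_l(y,h(y))\big)-\mathsf N_l(y,h(y))\Big].
\]
For small $r$ we have $|Y_l(y,h(y))|\le\frac34|y|$ for all $h\in\mathcal H$. So $\mathcal Gh$ is well defined, and $|\mathcal Gh(y)|\le\frac14\cdot2K|y|^2$. By Cauchy's estimates, the elements of $\mathcal H$ are $4Kr$-Lipschitz on $\{|y|\le3r/4\}$. The $\mathsf N_l$ are $O(r)$-Lipschitz on $\{|x|\le2r\}$. Hence
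\[
\|\mathcal Gh-\mathcal Gh'\|_\infty\le\tfrac14(1+O(r))\|h-h'\|_\infty,
\]
and $\mathcal G$ has a fixed point $h\in\mathcal H$ if $r$ is small.

As $\sum_l\mathsf L_l\mathsf B_l=\mathrm{Id}$, the equation $h=\mathcal Gh$ says that $\sum_l\mathsf L_l\,u\circ\Phi_l$ vanishes on $\{u=0\}$. The linear part of this map is $z$, and $(y,u)$ are analytic coordinates near $0$. Therefore
\begin{equation}\label{eq:hom}
\sum_l\mathsf L_l\,u\circ\Phi_l=u+\mathsf E\,u
\end{equation}
for some analytic matrix $\mathsf E$ with $\mathsf E(0)=0$.

\emph{Membership.} Write $\ida_j=\ida+\idm^j$, and read all statements on vectors componentwise. By Lemma \ref{lem:ideal} (ii), $z\in\ida_2$, and so $u\in\ida_2$. Suppose that $u\in\ida_j$ for some $j\ge2$, and let $\equiv$ denote congruence modulo $\ida_{j+1}$.

A monomial of degree $j$ which contains a coordinate of $z$ lies in $\ida_2\idm^{j-1}\subset\ida_{j+1}$. So $u\equiv Q(y)$ for some polynomial map $Q$, homogeneous of degree $j$. For any such $Q$, Lemma \ref{lem:ideal} (i) gives
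\[
u\circ\Phi_l\equiv Q(Y_l(y,z))\equiv Q(\mathsf A_ly).
\]
Also $\mathsf Eu\in\idm\ida_j\subset\ida_{j+1}$. Thus \eqref{eq:hom} yields $u\equiv\mathcal TQ$, where $\mathcal TQ(y)=\sum_l\mathsf L_lQ(\mathsf A_ly)$ is again homogeneous of degree $j$. By iteration, $u\equiv\mathcal T^sQ$ for all $s\geq1$. For the supremum norm on the unit ball we have $\|\mathcal T\|\le1/4$, so $\mathcal T^sQ\to0$. The projection of $\Pol_j$ to the finite dimensional space $\RR[[x]]/\ida_{j+1}$ is continuous. Hence $u\equiv0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ext}]
Consider the components of all the germs $F^{i_1}\cdots F^{i_s}u$, $s\ge0$. The ideal they generate in the ring of analytic germs is generated by finitely many of them. Arrange these in a vector $v$, including the components of $u$. On some ball $B(0,\delta)$ we then have $F^iv=\mathsf C^iv$, with analytic matrices $\mathsf C^i$. Set
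\[
\Gamma=\{x\in B(0,\delta):v(x)=0\}.
\]
While a trajectory stays in $B(0,\delta)$, $v(X_t)$ solves a linear homogeneous equation. So it cannot leave $\Gamma$ during that time. On $\Gamma$ we have $z=h(y)$, and hence $\dist(x,W^-)=O(|x|^2)$. Lemma \ref{lem:ext}, applied to $\Gamma\cap M$, gives \eqref{eq:ext}.

Suppose that $\Gamma\cap M_+$ does not accumulate at $0$. Near $0$, the zeros of $v$ in $M$ then lie in $S$. By {\L}ojasiewicz's inequality there is $N$ such that $|v|\ge cD^N$ on $M$ near $0$. On the other hand, Lemma \ref{lem:graph} and Lemma \ref{lem:ideal} (i) show that the components of $v$ lie in $\ida+\idm^{k+1}$ for every $k$. By Lemma \ref{lem:ideal} (iii), $|v|\le Cg_k$ near $0$ for every $k$. So \Rep{} holds, contrary to the assumption.
\end{proof}

\section{Appendix}

\subsection{An averaging lemma}
The following fact is standard in persistence theory, see \cite{Ben}.

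\begin{lemma}\label{lem:average}
Let $(Q_t)$ be a Feller semigroup on a compact metric space. Let $h$ be a continuous function with $\int h\,d\mu<0$ for every invariant probability $\mu$. Then there is $\alpha>0$ such that $\int_0^TQ_th\,dt\le-\alpha T$ everywhere, for all large $T$.
\end{lemma}
\begin{proof}
Otherwise there are points $z_n$ and times $T_n\to\infty$ such that $\mu_n=\frac1{T_n}\int_0^{T_n}\delta_{z_n}Q_t\,dt$ satisfies $\int h\,d\mu_n\ge-1/n$. A limit point $\mu$ of $(\mu_n)$ is invariant and has $\int h\,d\mu\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:FK}}
(i) Let $\chi_i$ be defined like $\chi_B$, with $\PP_i$ in place of $\PP_p$. Then $\chi_B=\max_i\chi_i$. For $\lambda\in\RR$, the set $W^\lambda_i=\{\chi_i\le\lambda\}$ is a subspace. Let $v\in W_i^\lambda$. With positive probability $J$ does not jump before time $s$, so $e^{sB^i}v\in W_i^\lambda$ by the Markov property. If $a_{ij}(0)>0$, conditioning on the first jump shows that $e^{sB^i}v\in W_j^\lambda$ for almost every $s>0$. Letting $s\to0$ gives $W_i^\lambda\subset W_j^\lambda$. By irreducibility, $W_i^\lambda$ does not depend on $i$, and it is invariant under all the $B^i$. Finally $W(B)=W_i^0$ and $W^-(B)=\bigcup_{\lambda<0}W_i^\lambda$.

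(ii) Let $(v_a)$ be a basis of $W$. Almost surely under each $\PP_i$,
\[
\limsup_{t\to\infty}\frac1t\log\|\varphi_B(t,J)|_W\|\le\max_a\chi_B(v_a).
\]
The variables on the left are bounded above by $\max_i\|B^i\|$, so Fatou's lemma applies.

(iii) We first show that $W(\bar B)=\{0\}$. Let $W'\subset H$ be its preimage. On $W'$, the matrix $\varphi_B(t,J)$ is block triangular, with diagonal blocks acting on $W(B)$ and on $W(\bar B)$. Let $m_t$ be the larger of the norms of these two blocks. Fix $\beta>0$. As in (ii), there is $T$ with $\EE_p\log m_T\le\beta T$. At time $T$ the off-diagonal block is bounded above, and $m_T$ is bounded below, by deterministic positive constants. Rescaling one of the two factors, we obtain a norm on $W'$ for which $\|\varphi_B(T,J)|_{W'}\|\le e^{\beta T}m_T$. By submultiplicativity and Birkhoff's theorem, $\chi_B\le2\beta$ on $W'$. As $\beta$ is arbitrary, $W'=W(B)$.

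Now let $\mu$ be an ergodic probability of the angular process of $\bar B$. By Birkhoff's theorem and (i), $\chi_{\bar B}(\vartheta)=\int\langle\bar B^j\vartheta',\vartheta'\rangle\,\mu(d\vartheta'dj)$ for $\mu$-almost every $(\vartheta,i)$. This integral is therefore positive. By ergodic decomposition it is positive for every invariant $\mu$. Lemma \ref{lem:average}, applied to $h(\vartheta,i)=-\langle\bar B^i\vartheta,\vartheta\rangle$, gives the result.\qed

\end{document}
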